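# Waring's problem for $\lfloor\alpha x^2\rfloor$ with three summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every sufficiently small real $\alpha>0$, rational or not, each natural number has the form $\lfloor\alpha x^2\rfloor+\lfloor\alpha y^2\rfloor+\lfloor\alpha z^2\rfloor$, and that $n$ has $n^{1/2+o(1)}$ such representations. The same holds for triangular numbers in place of squares. We also prove an inverse theorem of Weyl type for real polynomials of any degree on the integer points of two-dimensional spheres whose squared radii lie in suitable progressions.

## 1. Introduction

Lagrange proved that four squares suffice to represent every element of $\mathbb N=\{0,1,2,\dots\}$. Gauss proved that three triangular numbers $t_x=x(x+1)/2$ suffice. For three squares one has the following result (see [G] and [Si]), in which $S_N$ denotes the set of primitive vectors $x\in\mathbb Z^3$ with $|x|^2=N$.

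**Gauss–Legendre–Siegel Theorem.** *If $N>0$ and $N\not\equiv0,4,7\pmod 8$, then $S_N$ is nonempty, and $|S_N|\gg_\delta N^{1/2-\delta}$ for every $\delta>0$.*

One may try to remove the congruence obstruction by contracting the squares and taking integer parts. This leads to Waring's problem for the sequence $\lfloor\alpha x^2\rfloor$. Work of B. Farhi [F1, F2], of S. Mezroui, A. Azizi and M. Ziane [MAZ], and of S. T. Holdum, F. R. Klausen and P. M. R. Rasmussen [HKR] gives the following cases.

**Theorem A.** *If $1/\alpha\in\{3,4,7,8,9,20,24,40,104,120\}$, then every $n\in\mathbb N$ is a sum of three numbers of the form $\lfloor\alpha x^2\rfloor$.*

Farhi conjectured that $1/\alpha$ may be any integer greater than $2$. Z.-W. Sun [S] treated further cases and proposed extensions, including some for triangular numbers.

For rational $\alpha$, the question concerns three squares in prescribed residue classes. For large $n$ it can then be approached through modular forms, as in W. Duke and R. Schulze-Pillot [DS].

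For irrational $\alpha$ there is no such reduction. Only boundedly many values of $N=x^2+y^2+z^2$ can contribute to a given $n$, so one must control $\alpha x^2,\alpha y^2,\alpha z^2$ modulo $1$ on an individual sphere. We know of no irrational $\alpha$ for which three summands have been shown to suffice, even for large $n$. Our first theorem solves the problem for all small $\alpha$.

**Theorem 1.** *Let $f(x)$ be $x^2$ or $t_x$. There is an absolute constant $\alpha_0>0$ such that the following hold for every real $\alpha\in(0,\alpha_0]$.*

(i) *Each $n\in\mathbb N$ can be written as*
$$n=\lfloor\alpha f(x)\rfloor+\lfloor\alpha f(y)\rfloor+\lfloor\alpha f(z)\rfloor\qquad(x,y,z\in\mathbb Z).\tag1$$

(ii) *For fixed $\alpha$, the number of solutions of (1) is $n^{1/2+o(1)}$ as $n\to\infty$.*

*Remark.* Two summands never suffice, and some upper bound on $\alpha$ is necessary (see Section 4). Our $\alpha_0$ comes from a compactness argument, and we have not computed it. So the theorem leaves open the values of $\alpha$ of moderate size, including the small denominators in Farhi's conjecture.

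The method also applies to polynomials of any degree. The classical model is a consequence of Weyl's estimates for exponential sums. We write $\|c\|$ for the distance from $c$ to $\mathbb Z$, and an *arc* is an open arc of $\mathbb R/\mathbb Z$.

**Theorem B.** *If the numbers $c_0+c_1x+\dots+c_kx^k$, with $x=1,\dots,X$, miss an arc of length $\eta$, then $\|qc_j\|\le CX^{-j}$ for $1\le j\le k$. Here the positive integer $q$ and the constant $C$ depend only on $k$ and $\eta$.*

For spheres in at least five variables, linear phases were studied by A. Magyar [M] using the circle method. The next theorem is an analogue of Theorem B in three variables. Recall that on a sphere centred at the origin, every polynomial agrees with a sum of homogeneous harmonic polynomials. Call a positive integer $N$ *admissible* if $N\equiv2\pmod3$ and $N\not\equiv0,4,7\pmod8$.

**Theorem 2.** *For any $k\ge1$ and $\eta\in(0,1)$ there are positive integers $d,q$ and a constant $C$ with the following property. Let $N$ be admissible. Let $P=P_0+\dots+P_k$, where $P_j$ is a real homogeneous harmonic polynomial of degree $j$ in three variables. Suppose that the numbers*
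$$P(x)\qquad(x\in\mathbb Z^3,\ |x|^2=d^2N)$$
*miss an arc of length $\eta$. Then, for $1\le j\le k$, every coefficient $c$ of $P_j$ satisfies $\|qc\|\le CN^{-j/2}$.*

For example, fix an irrational $\alpha$ and an arc $I$ of length $\eta$. The harmonic component of degree $k$ of $x^k$ is a nonzero rational polynomial. Hence, for all large admissible $N$, the equation $x^2+y^2+z^2=d^2N$ has an integer solution with $\alpha x^k\in I$ modulo $1$.

Section 2 contains two lemmas and the proof of Theorem 1. The same lemmas yield Theorem 2 in Section 3. The last section discusses what remains open.

## 2. Proof of Theorem 1

Let $U$ be the group generated by the complex numbers
$$\theta=\frac{2+i}{2-i},\qquad\theta'=\frac{3+2i}{3-2i},$$
both of modulus $1$.

For $k=1$, our first lemma is essentially the rationality lemma in F. Manners's solution [Ma] of the pyjama problem. Its proof follows the method of H. Furstenberg [Fu], as developed by D. Berend [B] and Manners. We give the details because we need all $k$, with constants independent of $s$.

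**Lemma 1.** *Given $k\ge1$ and $\eta\in(0,1)$, there are a positive integer $q$ and a constant $C$ with the following property. For every integer $s\ge1$ there is a finite set $U_s\subset U$ such that, if $z_1,\dots,z_k\in\mathbb C$ and the numbers*
$$\operatorname{Re}(uz_1+u^2z_2+\dots+u^kz_k)\qquad(u\in U_s)$$
*miss an arc of length $\eta$, then each $qz_j$ is within distance $C$ of $65^s\mathbb Z[i]$.*

*Proof.* Put $R=\mathbb Z[i,1/65]$. Let $F$ be the product of the completions of $\mathbb Q(i)$ at the four primes dividing $65$. Each factor is $\mathbb Q_5$ or $\mathbb Q_{13}$. Let $O\subset F$ be the product of their valuation rings.

The diagonal copy of $R$ is discrete and cocompact in $\mathbb C\times F$. Set
$$X=(\mathbb C\times F)/R=(\mathbb C\times O)/\mathbb Z[i].$$
Define $\chi:X\to\mathbb R/\mathbb Z$ by $\chi(z,\xi)=\operatorname{Re}z$ for $\xi\in O$. The group $X$ is the Pontryagin dual of $R$, and its characters are the maps $y\mapsto\chi(ry)$ with $r\in R$. The restriction of $\chi$ to each factor of $F$ is nontrivial.

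Write points of $X^k$ as $[z,\xi]$, with $z\in\mathbb C^k$ and $\xi\in F^k$. Let $U$ act on $\mathbb C^k$, $F^k$ and $X^k$ by
$$u\cdot y=(uy_1,u^2y_2,\dots,u^ky_k).$$
Put $\psi(y)=\sum_j\chi(y_j)$ and
$$Y=\{y\in X^k:\ \psi(U\cdot y)\text{ misses some arc of length }\eta\}.$$
The set $Y$ is $U$-invariant. It is closed because the arcs of length $\eta$ form a compact family. For $y\in Y$, the image under $\psi$ of the whole orbit closure of $y$ misses an arc of length $\eta$.

In Steps 1 and 2, $U'$ is any subgroup of finite index in $U$.

*Step 1. If $\xi_n\in F^k\setminus\{0\}$ and $\xi_n\to0$, then along a subsequence there are $u_n\in U'$ such that $u_n\cdot\xi_n$ tends to a nonzero $\xi$ supported at a single prime $\mathfrak p$.*

We may assume that all $\xi_n$ have a nonzero component at the same prime $\mathfrak p$. Choose $u\in U'$, a power of $\theta$ or of $\theta'$, with $|u|_{\mathfrak p}>1$. At the other three primes, $u$ has absolute value at most $1$.

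Let $u_n$ be the first nonnegative power of $u$ for which the $\mathfrak p$-component of $u_n\cdot\xi_n$ has maximum norm at least $1$. For large $n$ this norm is at most $|u|_{\mathfrak p}^k$, while the other components tend to $0$. Now pass to a convergent subsequence.

*Step 2. Let $\xi\ne0$ be supported at $\mathfrak p$, and put $J=\{j:\xi_j\ne0\}$. Let $X^J\subset X^k$ be the corresponding coordinate subgroup. For any $z\in\mathbb C^k$, the closure of $U'\cdot[z,\xi]$ contains $[z,0]+X^J$.*

Identify the completion at $\mathfrak p$ with $\mathbb Q_p$. One of $\theta,\theta'$ is a unit at $\mathfrak p$. Take a nontrivial power of it lying in $U'$, and consider the closed subgroup of $S^1\times\mathbb Z_p^\times$ that this power generates.

This compact group maps onto $S^1$, so its identity component is $S^1\times\{1\}$. Its image in $\mathbb Z_p^\times$ is closed and infinite, and therefore contains some $1+p^m\mathbb Z_p$. With $u$ as in Step 1, it follows that the closure of $U'$ in $S^1\times\mathbb Q_p^\times$ contains $\{1\}\times B_n$ for all $n$, where $B_n=u^n(1+p^m\mathbb Z_p)$. So the orbit closure contains the points
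$$[z,0]+[0,(t\xi_1,\dots,t^k\xi_k)]\qquad(t\in B_n).$$

It suffices to show that the second summand equidistributes in $X^J$ as $n\to\infty$. A nontrivial character of $X^J$ takes the value $\chi(g(t))$ there, where $g\in\mathbb Q_p[t]$ has degree $D\ge1$.

For large $n$ and $t\in B_n$, we have $|g'(t)|_p\asymp|t|_p^{D-1}$. Thus, for a suitable constant $K$, the character $h\mapsto\chi(g'(t)h)$ is nontrivial on the ball $|h|_p\le K|t|_p^{1-D}$. On this ball,
$$|g(t+h)-g(t)-g'(t)h|_p\ll|t|_p^{-D},$$
so for large $n$ the remainder lies in the kernel of $\chi$. Also $B_n$ is then a union of cosets of this ball. Hence the mean of $e^{2\pi i\chi(g(t))}$ over $B_n$ vanishes, and Weyl's criterion applies.

Call a point of $X^k$ *special* if it equals $w+[z,0]$ with $w$ a torsion point. The set of special points is $U$-invariant. The $m$-torsion subgroup $X^k[m]\cong(R/mR)^k$ is finite, so a subgroup of finite index in $U$ fixes it pointwise.

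*Step 3. Every special $y\in Y$ has a neighbourhood in which all points of $Y$ have the form $y+[z,0]$ with $|z|\le1$.*

Otherwise there are points $y+[z_n,\xi_n]\in Y$ with $(z_n,\xi_n)\to0$ and $\xi_n\ne0$. Write $y=w+[z,0]$ with $w$ torsion, and let $U'$ be the stabilizer of $w$.

Since $U$ acts isometrically on $\mathbb C^k$, Step 1 gives a point $w+[z',\xi]\in Y$ with $\xi\ne0$ supported at one prime. By Step 2, its orbit closure contains a coset of $X^J$. But $\psi$ maps such a coset onto $\mathbb R/\mathbb Z$, a contradiction.

*Step 4. Every minimal nonempty closed $U$-invariant set $Z\subset Y$ contains a special point.*

We claim that there is a neighbourhood $V$ of $0$ in $\mathbb C^k\times F^k$ such that
$$(z,\xi)\in V\ \text{ and }\ [z,\xi]\in Z-Z\quad\Longrightarrow\quad\xi=0.\tag2$$
If not, there are $y_n,y_n'\in Z$ with $y_n-y_n'=[z_n,\xi_n]$, where $(z_n,\xi_n)\to0$ and $\xi_n\ne0$.

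Fix $m>1/\eta$ coprime to $65$, and let $U'$ be the pointwise stabilizer of $X^k[m]$. The set $Z$ is a finite disjoint union of $U'$-minimal sets. Along a subsequence, $y_n$ and $y_n'$ both lie in one of them, say $Z_1$. Steps 1 and 2, applied to the closed $U'$-invariant set $Z_1-Z_1$, show that it contains $X^J$ for some nonempty $J$.

For $w\in X^J[m]$, the set $Z_1+w$ is $U'$-minimal and meets $Z_1$, so it equals $Z_1$. As $\chi(X[m])=m^{-1}\mathbb Z/\mathbb Z$, the set $\psi(Z_1)$ meets every arc of length $\eta$. This is impossible, because $Z$ is the orbit closure of a point of $Y$. So (2) holds.

Take $y\in Z$. By compactness, there are $a\ne b$ such that $\theta^a\cdot y-\theta^b\cdot y$ lies in the image of $V$. By (2), this difference equals some $[z,0]$.

Put $r_j=\theta^{ja}-\theta^{jb}\in R\setminus\{0\}$. Then $y_j-[z_j/r_j,0]$ is annihilated by $r_j$, and hence by a positive integer. Thus $y$ is special.

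*Step 5. Conclusion.*

The orbit closure of any $y\in Y$ contains a minimal set, and hence a special point. By Step 3, some point of the orbit is itself special. Therefore every point of $Y$ is special. Covering $Y$ by finitely many of the neighbourhoods from Step 3, we obtain $q$ and $C$ with
$$qY\subset\{[z,0]:|z|<C\}.$$

Exhaust $U$ by increasing finite sets $W_n$. Define $Y_n$ as we defined $Y$, with $W_n$ in place of $U$. The compact sets $Y_n$ decrease to $Y$. Given $s$, we can therefore choose $n$ such that $qY_n$ lies in the open set
$$\{[z,\xi]:|z|<C,\ \xi\in65^sO^k\}.$$
Put $U_s=W_n$.

If $z=(z_1,\dots,z_k)$ satisfies the hypothesis of the lemma, then $[z,0]\in Y_n$. So for each $j$ there is $r\in R\cap65^sO=65^s\mathbb Z[i]$ with $|qz_j-r|<C$. $\square$

Next we use Yu. V. Linnik's walk on $S_N$ at the prime $3$ (cf. [L] and [EMV]). For each of the four vectors $e=(1,\pm1,\pm1)$, let
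$$R_ex=x-\tfrac23(x\cdot e)e$$
be the associated reflection.

Let $N$ be admissible and $x\in S_N$. Exactly one coordinate of $x$ is divisible by $3$, so exactly two of the four vectors $e$ satisfy $3\mid x\cdot e$. For these, $R_ex$ is integral and $3\mid R_ex\cdot e$. Moreover $R_ex$ is primitive, since $3\nmid N$ and $3x=3R_e(R_ex)$.

A *path of length $L$* is a sequence $x_0,\dots,x_L$ in $S_N$, together with vectors $e_1,\dots,e_L$, such that
$$3\mid x_{m-1}\cdot e_m,\qquad x_m=R_{e_m}x_{m-1},\qquad e_{m+1}\ne e_m.$$
Each point of $S_N$ starts exactly two paths of length $L\ge1$, and the reverse of a path is a path.

Fix $j\ge1$ and a basis $h_1,\dots,h_{2j+1}$, with integer coefficients, of the homogeneous harmonic polynomials of degree $j$. Put
$$\varphi(x)=(h_1(x),\dots,h_{2j+1}(x))^T.$$

**Lemma 2.** *There are $\varepsilon,B>0$ and a positive integer $A$, depending only on this basis, with the following property. Let $N$ be admissible, and let $x_0,\dots,x_L$ be a path in $S_N$ with $L\ge B\log N$. If $c\in\mathbb R$ and all coordinates of $c\varphi(x_0),\dots,c\varphi(x_L)$ are within $\varepsilon$ of integers, then*
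$$\|Ac\|\le BN^{-j/2}.$$

*Proof.* We may assume that $|c|\le1$. All implied constants depend only on the basis.

We have $\varphi(gx)=\rho(g)\varphi(x)$, where $\rho$ is an algebraic representation of $\mathrm O_3$ over $\mathbb Q$. It preserves a positive definite symmetric bilinear form $\langle\ ,\ \rangle$ with integer matrix. Indeed, one may take a multiple of the inverse Gram matrix of the basis with respect to normalized surface measure.

Let $Y_m$ be the integer vector nearest to $c\varphi(x_m)$. The vector $Y_m-\rho(R_{e_m})Y_{m-1}$ has bounded denominator and size $O(\varepsilon)$. It therefore vanishes if $\varepsilon$ is small enough. Consequently
$$Y_L=\rho(g)Y_0,\qquad g=R_{e_L}\cdots R_{e_1}.\tag3$$
Note that $3R_e\equiv ee^T\pmod3$ and $e_m\cdot e_{m+1}=\pm1$. So $3^Lg\equiv\pm e_Le_1^T\pmod3$, and both $g$ and $g^{-1}=g^T$ have denominator exactly $3^L$.

Write $x=x_0$. Since $N\equiv-1\pmod3$, the orthogonal complement of $x$ in $\mathbb Z_3^3$ is a hyperbolic plane. Thus $\mathbb Z_3^3$ has a basis $x,\lambda,\lambda'$, where $\lambda,\lambda'$ are isotropic, orthogonal to $x$, and satisfy $\lambda\cdot\lambda'=1$. Define $t\in\mathrm{SO}_3(\mathbb Q_3)$ by
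$$tx=x,\qquad t\lambda=3\lambda,\qquad t\lambda'=\lambda'/3.$$

Any unimodular lattice in $\mathbb Q_3^3$ containing $x$ is the sum of $\mathbb Z_3x$ and a unimodular lattice in the hyperbolic plane $x^\perp$. It therefore equals $t^m\mathbb Z_3^3$ for some $m\in\mathbb Z$. This applies to $g^{-1}\mathbb Z_3^3$, and comparing denominators gives $|m|=L$. After interchanging $\lambda$ and $\lambda'$ if necessary, we have $g^{-1}=t^L\kappa$ with $\kappa\in\mathrm O_3(\mathbb Z_3)$. By (3),
$$|\rho(t^{-L})Y_0|_3=|\rho(\kappa)Y_L|_3\ll1.\tag4$$

The eigenvalues of $\rho(t)$ are $3^\nu$ for $-j\le\nu\le j$, each with multiplicity one. The eigenvalue $1$ belongs to $\varphi(x)$. The spectral projections are fixed polynomials in $\rho(t)$, and $3t$ is integral, so their $3$-adic norms are bounded.

Write $Y_0=\sum_\nu y_\nu$ with $\rho(t)y_\nu=3^\nu y_\nu$. Then $|y_\nu|_3\ll1$ for all $\nu$, and (4) gives $|y_\nu|_3\ll3^{-L}$ for $\nu>0$. By invariance, $\langle y_\nu,y_\mu\rangle=0$ unless $\nu+\mu=0$. Hence the integer
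$$\Delta=\langle Y_0,Y_0\rangle\langle\varphi(x),\varphi(x)\rangle-\langle Y_0,\varphi(x)\rangle^2
=2\langle\varphi(x),\varphi(x)\rangle\sum_{\nu>0}\langle y_\nu,y_{-\nu}\rangle$$
satisfies $|\Delta|_3\ll3^{-L}$. Its ordinary absolute value is $O(N^{2j})$. If $B$ is large enough, this forces $\Delta=0$. By the equality case of the Cauchy–Schwarz inequality, $Y_0=r\varphi(x)$ for some $r\in\mathbb Q$.

The polynomials $h_1,\dots,h_{2j+1}$ have no common complex zero except $0$. This is because $(\mu\cdot x)^j$ is harmonic for every isotropic $\mu\in\mathbb C^3$, and these vectors $\mu$ span $\mathbb C^3$. By the Nullstellensatz, there is a positive integer $A$ such that the ideal generated by the $h_b$ over $\mathbb Z$ contains $A$ times a power of each variable.

As $x$ is primitive, the greatest common divisor of the coordinates of $\varphi(x)$ divides $A$. Thus $Ar\in\mathbb Z$. Finally, $|\varphi(x)|\gg N^{j/2}$ and $|(c-r)\varphi(x)|\ll1$, so $\|Ac\|\ll N^{-j/2}$. Enlarging $B$ gives the lemma. $\square$

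**Proof of Theorem 1.** We first fix the absolute constants. Take $\varepsilon,A,B$ from Lemma 2 for
$$\varphi(x)=(x_1^2-x_2^2,\ x_2^2-x_3^2,\ 2x_1x_2,\ 2x_2x_3,\ 2x_3x_1)^T,$$
where subscripts now denote coordinates. Take $q,C$ from Lemma 1 with $k=2$ and $\eta=1/3$. Choose $s$ with $2C/65^s\le\varepsilon$. Let $d$ be a power of $65$ such that $65^s\mid d$ and $dU_s\subset\mathbb Z[i]$. Put
$$q_0=qd^2/65^s,\qquad n_0=\lceil Bd^2\rceil.$$

(i) Suppose first that $n\le n_0$. If $x\ge0$ and $\alpha f(x)<n_0$, then $x<\sqrt{2n_0/\alpha}$. So, for small $\alpha_0$,
$$\alpha f(x+1)-\alpha f(x)\le\alpha(2x+1)\le1.$$
Hence $\lfloor\alpha f(x)\rfloor$ takes all the values $0,1,\dots,n_0$, and (1) is soluble with $y=z=0$.

Now let $n>n_0$. Put
$$(\gamma,\beta)=\begin{cases}(\alpha,0)&\text{if }f(x)=x^2,\\(\alpha/8,-\alpha/8)&\text{if }f(x)=t_x.\end{cases}$$
In both cases $\gamma y^2+\beta\in\alpha f(\mathbb Z)$ for every odd integer $y$. By decreasing $\alpha_0$, we may assume that
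$$24d^2\gamma\le\tfrac13,\qquad Aq_0\gamma\le\tfrac12.$$
Then there is a positive integer $N\equiv11\pmod{24}$ such that
$$\gamma d^2N+3\beta=n+1+\tau,\qquad\tfrac13\le\tau\le\tfrac23.\tag5$$
This $N$ is admissible.

Let $y\in\mathbb Z^3$ satisfy $|y|^2=d^2N$. Its coordinates are odd, since $d^2N\equiv3\pmod8$. By (5), the three fractional parts $\{\gamma y_l^2+\beta\}$ have sum $\tau$, $\tau+1$ or $\tau+2$. Call $y$ *good* if the sum is $\tau+1$. In that case
$$\sum_{l=1}^3\lfloor\gamma y_l^2+\beta\rfloor=n,$$
which gives a solution of (1). If $y$ is not good, then the three fractional parts either all lie in $[0,\tau]$ or all lie in $(\tau,1)$.

For $|u|=1$, let $r_3(u)$ be the rotation that fixes $x_3$ and multiplies $x_1+ix_2$ by $u$. Define $r_1(u)$ and $r_2(u)$ by permuting the coordinates cyclically. Call $x\in S_N$ *productive* if at least one of the integer vectors
$$d\,r_l(u)x\qquad(l=1,2,3;\ u\in U_s)$$
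is good.

Suppose that $x$ is not productive, and consider $y=d\,r_3(u)x$ for $u\in U_s$. The third coordinate of $y$ does not depend on $u$. Therefore $\{\gamma y_1^2+\beta\}$ stays in one of the two intervals $[0,\tau]$ and $(\tau,1)$, and so misses an arc of length $1/3$. With $w=x_1+ix_2$, we have
$$\gamma y_1^2=\tfrac12\gamma d^2|w|^2+\operatorname{Re}\bigl(u^2\cdot\tfrac12\gamma d^2w^2\bigr).$$
By Lemma 1, the number $q\gamma d^2w^2/2$ is within $C$ of $65^s\mathbb Z[i]$. Hence $q_0\gamma w^2$ is within $\varepsilon$ of $\mathbb Z[i]$. The same argument applies to the other two axes. Thus all coordinates of $q_0\gamma\varphi(x)$ are within $\varepsilon$ of integers.

Put $L=\lceil B\log N\rceil$. If a path of length $L$ contained no productive point, Lemma 2 would give
$$Aq_0\gamma=\|Aq_0\gamma\|\le B/N.$$
By (5), we would then have $n\le\gamma d^2N\le Bd^2\le n_0$, a contradiction. So every path of length $L$ contains a productive point. Since $S_N$ is nonempty, (1) is soluble.

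(ii) Every point of $S_N$ is within $L$ steps of a productive point, and at most $2L+1$ points are within $L$ steps of a given point. Each good vector arises from at most $3|U_s|$ productive points. Thus, for $n>n_0$, the number of solutions of (1) is at least
$$\frac{|S_N|}{3|U_s|(2L+1)}\gg_{\alpha,\delta}n^{1/2-\delta}.$$

Conversely, any solution of (1) satisfies
$$n\le\alpha\bigl(f(x)+f(y)+f(z)\bigr)<n+3.$$
So it corresponds to an integer point on one of $O_\alpha(1)$ spheres with integral squared radius $O_\alpha(n)$. By the divisor bound for sums of two squares, each such sphere has $O_{\alpha,\delta}(n^{1/2+\delta})$ integer points. $\square$

## 3. Proof of Theorem 2

For $1\le j\le k$, fix a basis $h_{j,1},\dots,h_{j,2j+1}$ as in Lemma 2. Denote the corresponding objects by $\varphi_j,\rho_j,\varepsilon_j,A_j$. For a real array $T=(T_{j,a,b})$, define a function on $\mathrm{SO}_3(\mathbb R)$ by
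$$\Phi_T(g)=\sum_{j=1}^k\sum_{a,b}T_{j,a,b}\,\rho_j(g)_{ab}.$$
The $\rho_j$ are nontrivial, absolutely irreducible and pairwise inequivalent. By Schur orthogonality, $\Phi_T$ is constant only if $T=0$.

For $g\in\mathrm{SO}_3(\mathbb Q)$ and $l\in\{1,2,3\}$, we can expand
$$\Phi_T(r_l(u)g)=\text{constant}+\operatorname{Re}\sum_{\nu=1}^ku^\nu\ell_{g,l,\nu}(T)\qquad(|u|=1),\tag6$$
where each $\ell_{g,l,\nu}$ is a linear form with coefficients in $\mathbb Q(i)$.

Suppose that all these forms vanish at $T$. Rational rotations are dense in $\mathrm{SO}_3(\mathbb R)$, so $\Phi_T$ is invariant under left multiplication by every $r_l(u)$. These rotations generate $\mathrm{SO}_3(\mathbb R)$. Hence $\Phi_T$ is constant and $T=0$.

It follows that there is a finite set $G_0\subset\mathrm{SO}_3(\mathbb Q)$ for which the map
$$T\longmapsto\bigl(\ell_{g,l,\nu}(T)\bigr)_{g\in G_0,\,l,\,\nu}$$
is injective. As a real linear map it has a rational matrix, and hence a rational left inverse. Put
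$$G_s=\{r_l(u)g:\ g\in G_0,\ 1\le l\le3,\ u\in U_s\}.$$
Apply Lemma 1 to (6), then apply the left inverse and clear its denominators. We obtain a positive integer $q_1$ and a constant $C_1$, both independent of $s$, such that
$$\Phi_T(G_s)\text{ misses an arc of length }\eta\ \Longrightarrow\ \operatorname{dist}(q_1T_{j,a,b},65^s\mathbb Z)\le C_1\ \text{ for all }j,a,b.\tag7$$

Choose $s$ with $C_1/65^s\le\min_j\varepsilon_j$. Let $d$ be a positive multiple of $65^s$ such that $dg$ is integral for all $g\in G_s$.

Now let $P$ and $N$ satisfy the hypotheses of the theorem, and write $P_j=\sum_ac_{j,a}h_{j,a}$. For $x\in S_N$ and $g\in G_s$, the vector $dgx$ is integral and has squared length $d^2N$. Moreover,
$$P(dgx)=P_0+\Phi_T(g),\qquad\text{where }T_{j,a,b}=d^jc_{j,a}h_{j,b}(x).$$
By (7), all coordinates of $q_1d^j65^{-s}c_{j,a}\varphi_j(x)$ are within $\varepsilon_j$ of integers. This holds for every $x\in S_N$, and hence along paths of any length. Lemma 2 gives
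$$\|A_jq_1d^j65^{-s}c_{j,a}\|\ll_kN^{-j/2}.$$
The coefficients of $P_j$ are fixed integer combinations of the $c_{j,a}$. So the theorem holds with $q=A_1\cdots A_kq_1d^k65^{-s}$ and a suitable $C$. $\square$

## 4. Two conjectures and further remarks

The number three in Theorem 1 cannot be lowered. A given value of $x^2+y^2$ yields at most two values of $\lfloor\alpha x^2\rfloor+\lfloor\alpha y^2\rfloor$, and sums of two squares have density zero. So for every $\alpha>0$, two summands represent only a set of density zero. The same applies to triangular numbers, since $8(t_x+t_y)+2$ is a sum of two squares.

For large $n$, we expect a much wider range of $\alpha$ than we have obtained.

**Conjecture 1.** *If $\alpha\in(0,1)$ is irrational, then every sufficiently large integer has the form $\lfloor\alpha x^2\rfloor+\lfloor\alpha y^2\rfloor+\lfloor\alpha z^2\rfloor$.*

This statement fails for every irrational $\alpha>1$. To see this, put $a=\alpha(128m+110)$ and $n=\lfloor a\rfloor+1$. By equidistribution, a positive proportion of $m\in\mathbb N$ satisfy $1-\{a\}\le3(\alpha-1)$. For these $m$ we have $[n,n+3)\subset(a,a+3\alpha)$. A representation of $n$ would then require
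$$x^2+y^2+z^2\in\{128m+111,\ 128m+112\}.$$
The first number is $7$ modulo $8$, and the second is $16(8m+7)$. Neither is a sum of three squares.

The square factor $d^2$ is the main reason that $\alpha$ must be small in our proof, and it also restricts Theorem 2. We believe it to be unnecessary.

**Conjecture 2.** *Theorem 2 holds with $d=1$ for all positive integers $N\not\equiv0,4,7\pmod8$.*
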